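\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathbf D}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Or}{\mathrm O}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\im}{\operatorname{im}}
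\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Rigidity of Markowitz hyperbolic manifolds]{Rigidity of quasi-homogeneous Markowitz hyperbolic conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simply connected conformally flat manifolds, of any indefinite signature and of dimension at least $3$, whose Markowitz pseudodistance is a distance and whose conformal group acts cocompactly. Such a manifold is either the diamond $\Hyp^p\times\Hyp^q$ or, in Lorentzian signature, a homogeneous Bonsante domain. Earlier results of Chalumeau--Galiay and of Chalumeau required the developing image to be bounded in Minkowski space, or to lie in an Einstein--de Sitter half-space. We make no assumption on the developing map. It follows that a closed conformally flat manifold which is totally conformally lightlike incomplete is a quotient of the diamond. This answers a question of Chalumeau, and its analog in every signature.
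\end{abstract}

\maketitle

\section{Introduction}

In real projective geometry, a closed flat manifold whose Kobayashi pseudodistance is a distance is a quotient of a properly convex domain \cite{Kob}. Many domains occur in this way, and they need not be homogeneous. The purpose of this paper is to show that the corresponding problem in conformal pseudo-Riemannian geometry has only finitely many solutions in each signature.

All conformal manifolds below are connected, of signature $(p,q)$ with $1\leq p\leq q$, and of dimension $n=p+q\geq 3$. Their lightlike geodesics have preferred parameters, defined up to homography and called \emph{projective}. Markowitz \cite{Mar} used chains of such geodesics to define a conformally invariant pseudodistance $\delta_M$ on every conformal manifold $M$. Its general theory was developed by Chalumeau \cite{Cha}, whose terminology we follow.

\begin{definition*}
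A conformal manifold $M$ is \emph{Markowitz hyperbolic} if $\delta_M$ separates points. It is \emph{quasi-homogeneous} if some compact subset meets every orbit of the conformal group $\Conf(M)$.
\end{definition*}

Two families of homogeneous Markowitz hyperbolic manifolds are described in \cite[Sect.~4.6 and 4.7]{Cha}. The first consists of the \emph{diamonds}
$$\D^{p,q}=(\Hyp^p\times\Hyp^q,[-g_{\Hyp^p}+g_{\Hyp^q}]),$$
which embed as bounded domains of the Minkowski space $\R^{p,q}$. The second is Lorentzian. For $0\leq\ell\leq q$, the \emph{homogeneous Bonsante domain}, or \emph{HB-domain}, $\Omega_\ell\subset\R^{1,q}$ is the chronal future of an $\ell$-dimensional spacelike subspace $F_\ell$. The cone $\Omega_0$ is conformally equivalent to $\D^{1,q}$, and $\Omega_q$ is the \emph{Einstein--de Sitter half-space}. We prove that, up to covering, there are no other conformally flat examples.

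\begin{theorem}\label{thmA}
Let $M$ be a conformally flat manifold of signature $(p,q)$. If $M$ is Markowitz hyperbolic and quasi-homogeneous, then one of the following holds:
\begin{enumerate}
\item the universal cover $\widetilde M$ is conformally equivalent to $\D^{p,q}$;
\item $p=1$, and $\widetilde M$ is conformally equivalent to $\Omega_\ell$ for some $1\leq \ell\leq q$.
\end{enumerate}
\end{theorem}

\subsection{Quasi-homogeneous domains}
Two cases of Theorem~\ref{thmA} were known, both for domains of the Einstein universe $\Ein^{p,q}$. Building on work of Zimmer \cite{Zim}, Chalumeau and Galiay \cite{CG} proved that a quasi-homogeneous domain which is bounded in $\R^{p,q}$ is a diamond. Chalumeau \cite[Thm.~E]{Cha} then proved that a quasi-homogeneous domain of the Einstein--de Sitter half-space is a diamond or an HB-domain. In both cases, the assumption on the position of the domain implies Markowitz hyperbolicity. Theorem~\ref{thmA} shows that this intrinsic property is enough.

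\begin{corollary}\label{corB}
Every quasi-homogeneous Markowitz hyperbolic domain of $\Ein^{p,q}$ is the image of $\D^{p,q}$, or of an HB-domain when $p=1$, by an element of $\mathrm{PO}(p+1,q+1)$.
\end{corollary}

By \cite[Thm.~C]{Cha}, this applies for instance to any quasi-homogeneous domain contained in a convex domain of $\R^{p,q}$ without lightlike lines. Unbounded domains have since been studied from the point of view of Gromov hyperbolicity \cite{Cha2,Gal}. In particular, Galiay proves, in all higher rank Nagano spaces of real type, that a quasi-homogeneous dually convex domain whose closure contains no photon is not Gromov hyperbolic. In $\Ein^{p,q}$, Corollary~\ref{corB} shows that such a domain is a diamond.

\subsection{Closed manifolds}
A conformal manifold $M$ is called \emph{totally conformally lightlike incomplete} when it admits no non-constant projectively parametrized lightlike geodesic $\R\to M$. Chalumeau asked whether a closed conformally flat Lorentzian manifold with this property must be covered by the diamond \cite[Question~1.2]{Cha}. He proved this when the developing image lies in an Einstein--de Sitter half-space \cite[Cor.~F]{Cha}. The answer is positive, in every signature.

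\begin{theorem}\label{thmC}
A closed conformally flat manifold of signature $(p,q)$ is totally conformally lightlike incomplete if and only if its universal cover is conformally equivalent to $\D^{p,q}$.
\end{theorem}

We deduce a uniformization result under a pointwise curvature condition.

\begin{corollary}\label{corD}
Let $(M,g)$ be a closed conformally flat pseudo-Riemannian manifold of signature $(p,q)$. If $\Ric_g(v,v)<0$ for every nonzero lightlike vector $v$, then $\widetilde M$ is conformally equivalent to $\D^{p,q}$.
\end{corollary}

\subsection{Strategy of the proof}
The proofs in \cite{CG,Cha} start from an extremal boundary point, whose existence comes from the position of the domain. In our setting the developing map could a priori be onto, so we work with the endpoints of lightlike geodesics instead. We show that they locally form a Lipschitz hypersurface, and we blow up this hypersurface, following the rescaling method of Benz\'ecri \cite{Ben} and Frankel \cite{Fra}, which is also used in \cite{Cha}.

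If some blow-up converges to a conformal map, we produce contracting similarities, in the spirit of Fried \cite{Fri}, and we obtain an HB-domain. Otherwise, the normals to the hypersurface are lightlike in a weak sense. The involutivity theorem of Kashiwara and Schapira \cite{KS} then shows that it is ruled by photons. (For the use of microsupports as generalized differentials, see also \cite{Vic}.) Each of these photons gives a semigroup of conformal maps $\widetilde M\to\widetilde M$. By iterating such maps we retract $\widetilde M$ onto lightlike geodesics, which yields lightcones supporting the developing image. We conclude by splitting $\R^{p+1,q+1}$ according to two types of boundary points, an idea due to Chalumeau and Galiay \cite{CG}.

\subsection{Further directions}
Conformal flatness cannot be removed from our statements, because Markowitz hyperbolicity is a $C^2$-open condition on closed manifolds \cite[Thm.~B]{Cha}. On the other hand, the theorem of \cite{CG} holds for bounded domains that are only \emph{almost-homogeneous}, meaning that every boundary point is a limit point of an orbit. Our proof uses cocompactness and does not cover that case.

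\begin{question}
Does Corollary~\ref{corB} hold for almost-homogeneous domains?
\end{question}

\subsection{Organization of the paper}
Section~\ref{sec_prelim} collects the results that we quote and proves two convergence lemmas. Boundary charts and their blow-ups are introduced in Section~\ref{sec_charts}. The two cases described above are treated in Sections~\ref{sec_HB} and~\ref{sec_diamond}. The statements of this introduction are proved in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The Einstein universe}
Let $V=\R^{p+1,q+1}$, with bilinear form $\la\cdot,\cdot\ra$. For $x\neq0$, we write $[x]$ for the \emph{half-line} $\R_{>0}x$. We work in the space $X$ of isotropic half-lines, which is a double cover of $\Ein^{p,q}$. A \emph{photon} of $X$ is the circle of half-lines of a totally isotropic plane.

An \emph{affine chart} is given by a splitting $V=\R o\oplus\R^{p,q}\oplus\R\xi$, where $o$ and $\xi$ are isotropic, orthogonal to $\R^{p,q}$, and $\la o,\xi\ra=-1$. We set
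$$\iota(y)=o+y+\tfrac12\la y,y\ra\xi,$$
and we identify $\R^{p,q}$ with $\{[x]\in X\mid\la x,\xi\ra<0\}$ through $y\mapsto[\iota(y)]$. The stabilizer of $[\xi]$ in $\Or(V)$ is the similarity group of $\R^{p,q}$. Note that $\la\cdot,\xi\ra$ takes both signs near every point of $X$ where it vanishes.

Let $\mathcal C$ be the set of nonzero lightlike vectors of $\R^{p,q}$. Since $n\geq3$, every nonempty open subset of $\mathcal C$ spans $\R^{p,q}$. For $w\in\mathcal C$, one has
$$\iota(y+\tau w)=\iota(y)+\tau\hat w_y,\qquad\text{where }\hat w_y=w+\la y,w\ra\xi.$$
Thus $[\hat w_y]$ is the point at infinity of the half-line $y+\R_{>0}w$.

\subsection{The Markowitz pseudodistance}
Let $I=(-1,1)$, with its hyperbolic distance. By definition, $\delta_M$ is the largest pseudodistance for which all projectively parametrized lightlike geodesics $I\to M$ are $1$-Lipschitz. When $M$ is conformally flat, the non-constant ones are the curves that develop to projective parametrizations of arcs of photons.

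\begin{fact}[{\cite[Thm.~A, Thm.~B and Sect.~4]{Cha}}]\label{fact_mark}\leavevmode
\begin{enumerate}
\item The pseudodistance $\delta_M$ is continuous, and conformal maps are $1$-Lipschitz.
\item If $M$ is Markowitz hyperbolic, then $\delta_M$ is a length metric inducing the topology of $M$, every cover of $M$ is Markowitz hyperbolic, and $M$ is totally conformally lightlike incomplete.
\item A closed totally conformally lightlike incomplete manifold is Markowitz hyperbolic.
\end{enumerate}
\end{fact}

\emph{From now until the end of Section~\ref{sec_diamond}, the manifold $M$ is simply connected, conformally flat, Markowitz hyperbolic and quasi-homogeneous.} Let $G=\Conf(M)$. By Liouville's theorem, there are a developing map $\dev:M\to X$ and a homomorphism $\rho:G\to\Or(V)$ such that $\dev\circ g=\rho(g)\circ\dev$. A \emph{section} will mean a continuous local section of $\dev$. As $G$ acts cocompactly by isometries, $\delta_M$ is complete. By the Hopf--Rinow theorem, bounded subsets of $M$ are relatively compact.

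\subsection{Two convergence lemmas}
A \emph{light ray} is a connected component of the preimage of a photon by $\dev$. An open half of a photon is projectively parametrized by $\R$, so it cannot be lifted to $M$. Hence $\dev$ maps each light ray bijectively onto an arc $\{[sz_++tz_-]\mid s,t>0\}$, where $z_+$ and $z_-$ are \emph{linearly independent}. Let $C^*M$ be the bundle of nonzero lightlike vectors of $M$. For $v\in C^*M$, we let $e(v)\in X$ be the endpoint, in the direction of $v$, of the arc of the light ray tangent to $v$.

\begin{lem}\label{lem_endpoint}
The map $e:C^*M\to X$ is continuous.
\end{lem}

\begin{proof}
Let $v_k\to v$, with basepoints $m_k\to m$. Choose $a_k\to\mathrm{id}$ in $\Or(V)$ sending the direction of $\dev_*v$ to that of $\dev_*v_k$. Let $J$ be an open arc of the photon tangent to $\dev_*v$, containing $\dev(m)$ and shorter than a half-photon. If $\overline J$ lifts through $m$, then $a_kJ$ lifts through $m_k$ for large $k$. Conversely, if $a_kJ$ lifts through $m_k$ for infinitely many $k$, these lifts are $1$-Lipschitz maps $J\simeq I\to M$. By the Arzel\`a--Ascoli theorem, they subconverge to a lift of $J$ through $m$. These two statements give $e(v_k)\to e(v)$.
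\end{proof}

\begin{lem}\label{lem_normal}
Let $P$ be a connected manifold with a local diffeomorphism $D:P\to X$. Let $\psi_k$ be continuous maps to $M$, defined on any given compact subset of $P$ for $k$ large, such that $\dev\circ\psi_k=A_k\circ D$ with $A_k\in\Or(V)$. Assume that $(\psi_k(y_0))$ is bounded for some $y_0\in P$. Then, after extraction:
\begin{enumerate}
\item $A_k/\Vert A_k\Vert$ converges to a linear map $A$, and $Ax\neq0$ whenever $[x]\in D(P)$;
\item $\psi_k$ converges smoothly on compact subsets to a map $\psi:P\to M$ with $\dev\circ\psi=A\circ D$;
\item either $(A_k)$ converges in $\Or(V)$, or $(\ker A)^\perp$ is totally isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
On a relatively compact domain $P'\subset P$, the maps $\psi_k$ are $1$-Lipschitz for $\delta_{P'}$, hence equicontinuous. We may thus assume that $\psi_k\to\psi$ locally uniformly and that $A_k/\Vert A_k\Vert\to A$. The continuous map $\dev\circ\psi$ equals $A\circ D$ wherever the latter is defined.

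Suppose that $Ax=0$ for some $[x]\in D(P)$. If $Ax'\neq0$ for an isotropic $x'\in x^\perp$, then $[A(x+\tau x')]=[\tau Ax']$ has no limit as $\tau\to0$, a contradiction. So $A$ vanishes on $x^\perp$, which is spanned by isotropic vectors, and $A=\la\cdot,x\ra\eta$ with $\eta\neq0$. But then $A$ takes both values $[\eta]$ and $[-\eta]$ in every neighborhood of $[x]$, again a contradiction. This proves (1), and (2) follows. Finally, $A_kA_k^*=\mathrm{id}$. If $\Vert A_k\Vert\to\infty$, we get $AA^*=0$, so $\im A^*=(\ker A)^\perp$ is totally isotropic.
\end{proof}

\subsection{The microsupport of an open set}
Let $U$ be an open subset of a manifold $B$. We denote by $\MS(U)\subset T^*B\setminus 0$ the microsupport of the sheaf $\R_U$, with the zero section removed \cite[Def.~5.1.2]{KS}. It plays the role of the set of outward conormals of $U$. We only use the following properties.

\begin{fact}[Kashiwara--Schapira]\label{fact_SS}\leavevmode
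\begin{enumerate}
\item The set $\MS(U)$ is closed, conic, and natural under diffeomorphisms. Its fiber over $z$ only depends on the germ of $U$ at $z$, and is nonempty if and only if $z\in\partial U$.
\item If $U=\{f<0\}$ for a smooth submersion $f$, then $\MS(U)=\{\lambda\, df_z\mid f(z)=0,\ \lambda>0\}$.
\item If $U$ is an increasing union of open sets $U^j$, then $\MS(U)\subset\overline{\bigcup_{j\geq i}\MS(U^j)}$ for every $i$.
\item If a smooth function on $T^*B\setminus0$ vanishes on $\MS(U)$, then $\MS(U)$ is a union of maximal integral curves of its Hamiltonian vector field.
\end{enumerate}
\end{fact}

For (1) and (2), see \cite[Sect.~5.1, Prop.~5.3.3 and Prop.~5.4.5]{KS}. Assertion (3) follows from the bound for direct sums (\cite[Ex.~V.7]{KS}, proved in \cite[Prop.~3.4]{GV}) and from the exact sequence $0\to\bigoplus_{j\geq i}\R_{U^j}\to\bigoplus_{j\geq i}\R_{U^j}\to\R_U\to0$. Assertion (4) is the involutivity theorem \cite[Thm.~6.5.4]{KS} combined with \cite[Prop.~6.5.2]{KS}.

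\section{Boundary charts}\label{sec_charts}

\subsection{The boundary near an endpoint}
The following notion replaces the boundary of a domain.

\begin{definition}
A \emph{boundary chart} $(B,U,s,\W)$ consists of an open set $B$ of an affine chart, either a Euclidean ball or all of $\R^{p,q}$, an open subset $\emptyset\neq U\subsetneq B$, a section $s:U\to M$, and a nonempty open subset $\W\subset\mathcal C$, with the following properties. Here $\partial U$ is the boundary of $U$ in $B$, and $\K$ is the convex cone generated by $\W$.
\begin{enumerate}
\item[(B1)] One has $(U+\K)\cap B\subset U$.
\item[(B2)] If $y_k\in U$ tends to a point of $\partial U$, then $s(y_k)$ leaves every compact subset of $M$.
\item[(B3)] There is a bounded function $\mu$ on $U\times\W$ such that $e(ds_y(w))=[\hat w_y+\mu(y,w)\iota(y)]$.
\end{enumerate}
\end{definition}

Since $\W$ spans $\R^{p,q}$, we can fix a vector $\kappa$ in the interior of $\K$, and linear coordinates $(t,u)\in\R\times\R^{n-1}$ with $\partial_t=\kappa$. By (B1), near each point of $\partial U$ the set $U$ is the epigraph $\{t>\Phi(u)\}$ of a Lipschitz function. When $B=\R^{p,q}$, this holds globally.

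\begin{prop}\label{prop_chart}
Let $v\in C^*M$ be based at $m$. There exists a boundary chart $(B,U,s,\W)$ with $e(v)=0$ and $w_0:=\dev(m)\in\W$, such that:
\begin{enumerate}
\item[(a)] $e$ restricts to an open map $\mathcal O\to\partial U$ on a neighborhood $\mathcal O$ of $v$, and the arc of every $v'\in\mathcal O$ lies in $U$ near $e(v')$;
\item[(b)] a line directed by a vector of $\W$ meets $\partial U$ at most once.
\end{enumerate}
\end{prop}

\begin{proof}
The closed arc from $\dev(m)$ to $e(v)$ is shorter than a half-photon, so it lies in an affine chart. We choose this chart with $e(v)=0$, so that $w_0\in\mathcal C$. Let $\sigma$ be a section on a convex neighborhood of $w_0$ with $\sigma(w_0)=m$. Let $B$ be a small ball centered at $0$, and $\W$ a small connected open neighborhood of $w_0$ in $\mathcal C$. For $(y,w)\in B\times\W$, set $v(y,w)=d\sigma_{y+w}(-w)$. These vectors form a neighborhood of $v(0,w_0)$, which we may assume to be $v$ since $e$ is invariant under positive scaling. By Lemma~\ref{lem_endpoint}, one can write
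$$e(v(y,w))=y+\lambda(y,w)w,$$
where $\lambda$ is continuous and close to $0$. When $y$ and $y+\tau w$ both belong to $B$, one has
\begin{equation}\label{eq_lambda}
\lambda(y+\tau w,w)=\lambda(y,w)-\tau.
\end{equation}
If $\lambda(y,w)<0$, the light ray of $v(y,w)$ has a point $s(y,w)$ above $y$, which depends continuously on $(y,w)$.

\emph{Claim: if $(y_k,w_k)\to(y,w)$ in $B\times\W$, if $\lambda(y_k,w_k)<0$, and if $s(y_k,w_k)$ converges in $M$, then $\lambda(y,w)<0$.} Indeed, the vectors at $s(y_k,w_k)$ that develop to $-w_k$ converge to some $v'\in C^*M$ based above $y$. By Lemma~\ref{lem_endpoint}, we get $e(v(y,w))=e(v')\neq y$, so $\lambda(y,w)\neq0$. The claim follows.

Fix $y\in B$. The fibers of $\dev$ are discrete, so $s(y,\cdot)$ is constant on each component of the open set $\{w\mid\lambda(y,w)<0\}$. By the claim, such a component is closed in $\W$, hence equal to $\W$. Therefore neither the set $U=\{y\in B\mid\lambda(y,w)<0\}$ nor the section $s=s(\cdot,w)$ depends on $w$. The claim also gives (B2).

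By \eqref{eq_lambda}, one has $\partial U=\{\lambda(\cdot,w)=0\}$ for each $w\in\W$, and (b) follows. Let $\mathcal O$ be the set of vectors $v(y,w)$ whose endpoint $z$ lies in $B$. For such a vector, \eqref{eq_lambda} shows that $z\in\partial U$, that $z+\tau w\in U$ for small $\tau>0$, and that any $z'\in\partial U$ near $z$ is the endpoint of $v(y+z'-z,w)$. This proves (a).

The other endpoint $e(-v)$ has the form $[w_0+\mu_0\iota(0)]$, since the arc of $v$ is shorter than a half-photon. As $e(ds_y(w))=e(-v(y,w))$, property (B3) follows from Lemma~\ref{lem_endpoint} when $B$ and $\W$ are small. Finally, we may assume that any two vectors of $\W$ have positive Euclidean inner product. The partial sums of a positive combination of such vectors are then shorter than the whole sum. Applying \eqref{eq_lambda} repeatedly, we obtain (B1) after replacing $B$ by $\frac13B$, which does not affect the other properties.
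\end{proof}

We say that such a boundary chart is \emph{attached to $v$}. For $v'\in\mathcal O$, \emph{the germ of $U$ at $e(v')$ only depends on $v'$}. Indeed, by (a), the germ of the Lipschitz hypersurface $\partial U$ is that of the image by $e$ of any small neighborhood of $v'$, and $U$ is the side from which the arc of $v'$ arrives.

\subsection{Blow-ups}
Let $(B,U,s,\W)$ be a boundary chart and $z\in\partial U$. Take $z_k\in\partial U$ with $z_k\to z$, and $r_k>0$ with $r_k\to0$. Set $f_k(y)=z_k+r_ky$ and $U_k=f_k^{-1}(U)$. On larger and larger balls, $U_k$ is the epigraph of a function $\Phi_k$. These functions are uniformly Lipschitz and vanish at $0$, so after extraction they converge locally uniformly to a function $\Phi_\infty$ on $\R^{n-1}$. The domain $U_\infty=\{t>\Phi_\infty(u)\}$ satisfies $0\in\partial U_\infty$ and $U_\infty+\K\subset U_\infty$.

By quasi-homogeneity, we can choose $g_k\in G$ such that the maps
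$$\psi_k=g_k\circ s\circ f_k:U_k\to M$$
are bounded at the point $\kappa$. We apply Lemma~\ref{lem_normal} with $P=U_\infty$ and $A_k=\rho(g_k)f_k$, and obtain limits $A$ and $\psi:U_\infty\to M$.

\begin{definition}
We call $(U_\infty,\psi)$ a \emph{blow-up} at $z$. It is \emph{non-degenerate} if $(A_k)$ converges in $\Or(V)$, and \emph{degenerate} otherwise. The point $z$ is \emph{singular} if it admits a non-degenerate blow-up.
\end{definition}

\begin{prop}\label{prop_blowup}
Let $(U_\infty,\psi)$ be a blow-up.
\begin{enumerate}
\item If it is non-degenerate, then $(\R^{p,q},U_\infty,\psi,\W)$ is a boundary chart with $\mu=0$, in the image of the original affine chart by $\lim A_k$.
\item If it is degenerate, there is a totally isotropic subspace $Y\subset\R^{p,q}$ with $U_\infty+Y^\perp=U_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{\textbf{Step 1:} if $(y,w)\in U_\infty\times\W$ and $A\hat w_y\neq0$, then $d\psi_y(w)\in C^*M$ and $e(d\psi_y(w))=[A\hat w_y]$.}
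Seen as an element of $\Or(V)$, the map $f_k$ sends $\iota(y)$ to $r_k^{-1}\iota(f_ky)$ and $\hat w_y$ to $\hat w_{f_ky}$. Hence (B3) gives
\begin{equation}\label{eq_end}
e((d\psi_k)_y(w))=\big[A_k\big(\hat w_y+r_k\,\mu(f_ky,w)\,\iota(y)\big)\big]\longrightarrow[A\hat w_y].
\end{equation}
Suitable positive multiples of $(d\psi_k)_y(w)$ subconverge to some $v\in C^*M$ based at $\psi(y)$, and $e(v)=[A\hat w_y]$ by Lemma~\ref{lem_endpoint}. In particular, $A\iota(y)$ and $A\hat w_y$ are independent. The curve $\tau\mapsto\psi(y+\tau w)$ develops to $[A\iota(y)+\tau A\hat w_y]$, so its velocity is a positive multiple of $v$.

\smallskip
\emph{\textbf{Step 2:} let $O\subset\R^{p,q}$ be a bounded domain such that $A\circ\iota$ does not vanish on $\overline O$, and let $\sigma$ be a section defined near $[A\iota(\overline O)]$. If $\psi(y)=\sigma([A\iota(y)])$ for some $y\in O\cap U_\infty$, then $O\subset U_\infty$.}
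For large $k$, the map $\sigma\circ A_k$ is defined on $O$ and agrees with $\psi_k$ at $y$, hence on the component of $y$ in $O\cap U_k$. By (B2), this component has no boundary point in $O$. So $O\subset U_k$ for large $k$. As $O$ is open, we get $O\subset U_\infty$.

\smallskip
\emph{\textbf{Step 3:} proof of (1).}
We already know (B1), and Step 1 gives (B3) with $\mu=0$. If $y_j\to y\in\partial U_\infty$ and $\psi(y_j)\to m$, we apply Step 2 to a section through $m$ and a small ball around $y$. We find $y\in U_\infty$, which is absurd. This proves (B2).

\smallskip
\emph{\textbf{Step 4:} proof of (2).}
The subspace $S=(\ker A)^\perp$ is totally isotropic. We claim that $\xi\in S$. Suppose not. Then $S\cap\Span(\xi,w)=0$ for some $w\in\W$. Otherwise $S$ would contain a vector $w+c\xi$ for each $w\in\W$, and the vectors of $\W$ would be pairwise orthogonal. For such a $w$ and any $y\in U_\infty$, the differential of $(y,w)\mapsto\hat w_y$ has image $\Span(\xi,w)^\perp$, and $\Span(\xi,w)^\perp+\ker A=V$. Hence $(y,w)\mapsto A\hat w_y$ is a submersion to $\im A$ on a nonempty open subset of $U_\infty\times\W$. Choose $(y,w)$ in this subset with $A\hat w_y\neq0$, and let $v=d\psi_y(w)$.

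By Step 1, the endpoints of the vectors close to $v$ fill a neighborhood of $e(v)$ among the half-lines of $\im A$. The arc of $v$ consists of half-lines of $\im A$. Therefore its points close to $e(v)$ are endpoints of vectors close to $v$. This contradicts Proposition~\ref{prop_chart}(a), and proves the claim.

It follows that $S\subset\xi^\perp$, so $S=\R\xi\oplus Y$ for a totally isotropic $Y\subset\R^{p,q}$. Then $\ker A=\R\xi\oplus Y^\perp$, the orthogonal being taken in $\R^{p,q}$. For $y\in U_\infty$, the map $A\circ\iota$ is thus constant and nonzero on $y+Y^\perp$. We apply Step 2 to a section through $\psi(y)$ and to a thin neighborhood of any segment of $y+Y^\perp$ starting at $y$. This gives $y+Y^\perp\subset U_\infty$.
\end{proof}

\subsection{Propagation of normals}
For $z\in\partial U$, we let $\mathcal N_z$ be the set of vectors $\nu\in\R^{p,q}$ such that $(z,\la\nu,\cdot\ra)\in\MS(U)$. By Fact~\ref{fact_SS}(1), it is nonempty.

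\begin{prop}\label{prop_propagation}
Let $(B,U,s,\W)$ be a boundary chart, and let $B'\subset B$ be an open set containing no singular point. Let $z\in B'\cap\partial U$ and $\nu\in\mathcal N_z$. Then:
\begin{enumerate}
\item $\nu$ is lightlike and $\la\nu,\cdot\ra\leq0$ on $\W$. If $U$ is invariant under the translations of a linear subspace $E$, then $\nu\in E^\perp$.
\item For every $z'$ in the component of $z$ in $(z+\R\nu)\cap B'$, one has $z'\in\partial U$ and $\nu\in\mathcal N_{z'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $U=\{t>\Phi(u)\}$ near $z$, where $\Phi$ is $\Lambda$-Lipschitz. Let $\chi\geq0$ be a smooth function of integral $1$ supported in the unit ball. Set $\Phi^r(u)=\int\Phi(u-ru')\chi(u')du'$, so that $|\Phi^r-\Phi|\leq\Lambda r$. Near $z$, the sets $\{t>\Phi^r(u)+2\Lambda r\}$, for $r=3^{-j}$, increase to $U$. By Fact~\ref{fact_SS}(2) and (3), the covector $\la\nu,\cdot\ra$ is a positive multiple of $\lim_k\big(d\Phi^{r_k}(u_k)-dt\big)$, where $r_k\to0$ and $z_k=(\Phi(u_k),u_k)\to z$.

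Consider a blow-up defined by a subsequence of $(z_k,r_k)$. Since $d\Phi^{r_k}(u_k)=d(\Phi_k*\chi)(0)$, the covector $\la\nu,\cdot\ra$ is a positive multiple of
$$d(\Phi_\infty*\chi)(0)-dt.$$
If a vector $y$ satisfies $U_\infty+\R_{>0}y\subset U_\infty$, then the same inclusion holds for the epigraph of $\Phi_\infty*\chi$, so $\la\nu,y\ra\leq0$. This applies to $y\in\W$ and to $y\in E$. As $z$ is not singular, it also applies to $y\in Y^\perp$, where $Y$ is given by Proposition~\ref{prop_blowup}(2). Hence $\nu\in Y$ is lightlike, and (1) is proved.

Thus the function $(z,\la\nu,\cdot\ra)\mapsto\la\nu,\nu\ra$ vanishes on $\MS(U)$ over $B'$. Its Hamiltonian curves are $\tau\mapsto(z+2\tau\nu,\la\nu,\cdot\ra)$, so (2) follows from Fact~\ref{fact_SS}(4).
\end{proof}

\section{Singular points and HB-domains}\label{sec_HB}

The aim of this section is the following statement.

\begin{prop}\label{prop_singular}
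If a boundary chart attached to some $v\in C^*M$ has a singular point, then $p=1$ and $M$ is conformally equivalent to $\Omega_\ell$ for some $\ell\geq1$.
\end{prop}

\subsection{A lemma on affine automorphisms}

\begin{lem}\label{lem_affine}
Let $U\subset\R^n$ be open and let $E$ be the group of translations preserving $U$. Assume that $U$ is invariant under affine maps $h_k(y)=z_k+r_kL_ky$, where $z_k\to z$, $0<r_k\to0$ and $L_k\to L\in\mathrm{GL}(n,\R)$. Then $E$ is a linear subspace, and every affine automorphism of $U$ preserves $z+E$.
\end{lem}

\begin{proof}
The group $E$ is closed. The maps $r_kL_k$ induce automorphisms of the discrete subgroup $E/E^0$ of $\R^n/E^0$, and they tend to $0$. Hence $E=E^0$. Passing to $\R^n/E$, we may assume that $E=0$, and also that $z=0$.

The affine automorphism group $H$ of $U$ is a closed subgroup of the affine group. Its Lie algebra $\mathfrak h$ contains no nonzero constant vector field. If $Z(y)=Ty+c$ belongs to $\mathfrak h$, then $(h_k)_*Z$ converges to the vector field $y\mapsto LTL^{-1}y$. This defines an injective, hence surjective, endomorphism of $\mathfrak h$. So the identity component $H^0$ fixes $0$.

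In the same way, for $h\in H$, the sequence $h_khh_k^{-1}$ converges to a linear element $h_\infty\in H$. For large $k$ it lies in $h_\infty H^0$, so $h$ fixes $h_k^{-1}(0)$. Apply this to a contraction $h_l$, with unique fixed point $z^*$. We get $h_k^{-1}(0)=z^*$ for large $k$. Therefore every $h\in H$ fixes $z^*$, and $z^*=h_k(z^*)=0$.
\end{proof}

\subsection{Non-degenerate blow-ups}

\begin{prop}\label{prop_entire}
Let $(\R^{p,q},U,s,\W)$ be a boundary chart with $\mu=0$. Then $p=1$, and $U$ is the image of some $\Omega_\ell$ by a similarity. If $\ell\geq1$, then $s(U)=M$.
\end{prop}

\begin{proof}
The domain $U$ contains no lightlike line, since $M$ is totally conformally lightlike incomplete. As $\overline U+\kappa\subset U$, \emph{the closure $\overline U$ contains no lightlike line}. By Proposition~\ref{prop_propagation}, there is therefore at least one singular point. We take it as the origin.

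\smallskip
\emph{\textbf{Step 1:} the translations preserving $U$ form a definite (possibly zero) subspace $E$, which contains all singular points.}
Let $z$ be singular, and consider a non-degenerate blow-up at $z$. Fix a nonempty relatively compact open subset $Q$ of $U_\infty\times\W$. For large $k$ and $l$, the element $A_k^{-1}A_l$ is close to the identity, and $\psi_l=\psi_k\circ A_k^{-1}A_l$ near the projection of $\overline Q$. Hence $d\psi_l(Q)\subset d\psi_k(U_k\times\W)$. Since $\mu=0$, Equation~\eqref{eq_end} gives $A_l\hat w_y\in A_k(\xi^\perp)$ for all $(y,w)\in Q$. These vectors $\hat w_y$ span $\xi^\perp$. So $A_k^{-1}A_l$ preserves $\xi^\perp$ and, being close to the identity, it is a similarity. Fix a large $l$. Then
$$h_k:=\rho(g_k^{-1}g_l)=f_k\circ(A_k^{-1}A_l)\circ f_l^{-1}$$
is a similarity, so $g_k^{-1}g_l$ permutes the components of $\dev^{-1}(\R^{p,q})$. By (B2), the set $s(U)$ is such a component. Moreover $g_ls(U)$ meets $g_ks(U)$, since the images of $\psi_l$ and $\psi_k$ meet. Thus $h_k(U)=U$.

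As $(A_k^{-1}A_l)\circ f_l^{-1}$ converges to a similarity, $(h_k)$ satisfies the assumptions of Lemma~\ref{lem_affine} at the point $z$. Taking first $z=0$, we see that $E$ is a linear subspace preserved by all affine automorphisms of $U$. For any other singular point, we then get $z=\lim h_k(0)\in E$. Finally, $E\subset\overline U$ contains no lightlike line, so it is definite.

\smallskip
\emph{\textbf{Step 2:} one has $U=E+U_1$, where the boundary of $U_1\subset E^\perp$ lies in the isotropic cone of $E^\perp$.}
Let $z\in\partial U\setminus E$ and $\nu\in\mathcal N_z$. We apply Proposition~\ref{prop_propagation} with $B'=\R^{p,q}\setminus E$. The vector $\nu$ is lightlike and belongs to $E^\perp$. If the line $z+\R\nu$ avoided $E$, it would lie in $\overline U$, which is impossible. So $z\in E+\R\nu$.

\smallskip
\emph{\textbf{Step 3:} the domain $U$ is an HB-domain.}
By Step 2, each component of the set of non-isotropic vectors of $E^\perp$ is either contained in $U_1$ or disjoint from it. We may choose $\kappa$ so that its projection $\kappa_1$ to $E^\perp$ is non-isotropic. Changing the sign of the form if necessary, we assume that $\la\kappa_1,\kappa_1\ra<0$. Since $0\in\partial U$, one has $\kappa_1\in U_1$ and $-\kappa_1\notin U_1$. So $\kappa_1$ lies in no negative definite plane of $E^\perp$, and $E^\perp$ has signature $(1,d)$ for some $d\geq0$. Let $I^+\subset E^\perp$ be the cone of timelike vectors containing $\kappa_1$. Then $U_1$ contains $I^+$ and is disjoint from $-I^+$.

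If $U_1\neq I^+$, the open set $U_1$ contains a spacelike vector, hence a component $\Sigma$ of the set of spacelike vectors. But $\overline\Sigma\cup\overline{I^+}$ contains a lightlike line: it contains the whole isotropic cone if $d\geq2$, and it is a half-plane with lightlike boundary if $d=1$. Therefore $U=E+I^+$.

If $E$ were nonzero and negative definite, every lightlike vector of $\overline U$ would lie in $E^\perp$. This is impossible, since $\W\subset\overline U$ spans $\R^{p,q}$. So the form has signature $(1,n-1)$. As $p\leq q$ and $n\geq3$, no change of sign took place. Hence $p=1$ and $U=\Omega_\ell$, with $F_\ell=E$.

\smallskip
\emph{\textbf{Step 4:} if $\ell\geq1$, then $s(U)=M$.}
Assume the contrary. By (B2), the boundary points of $s(U)$ in $M$ develop into $\xi^\perp$. Since $\la\cdot,\xi\ra$ changes sign near these points, $s(U)$ is not dense. The isotropic half-lines of $\R\xi\oplus E^\perp$ form a closed subset of $X$, made of submanifolds of codimension at least $\ell+1\geq2$. Its preimage does not disconnect $M$. Hence $s(U)$ has a boundary point $m$ with $\dev(m)=[w+c\xi]$, where $w\in\mathcal C\setminus E^\perp$.

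Write $m=\lim s(y_k)$, so that $\iota(y_k)/t_k\to w+c\xi$ for some $t_k\to+\infty$. As $U$ is a cone, $w=\lim y_k/t_k$ belongs to $\overline U$. The $E$-component of $w$ is nonzero, so its $E^\perp$-component is timelike, and $w\in U$. Choose $w'\in\mathcal C$ with $\la w,w'\ra=1$. For every $R>0$, the segment $y_k+[-R,R]w'$ lies in $U$ for large $k$, and
$$\iota(y_k+\tau w')/t_k\longrightarrow w+(c+\tau)\xi .$$
By Lemma~\ref{lem_endpoint}, the arcs of the light rays tangent to $ds_{y_k}(w')$ subconverge to the closed arc of a light ray through $m$. This closed arc contains $[w+\tau\xi]$ for all $\tau\in\R$, hence it contains a half-photon, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_singular}}
Let $(B,U,s,\W)$ be a boundary chart attached to $v$, with a non-degenerate blow-up $U_\infty$ at a point $z$. Assume that the conclusion fails. By Propositions~\ref{prop_blowup} and~\ref{prop_entire}, one has $p=1$, and every non-degenerate blow-up of this chart is similar to $\Omega_0$. In particular $\kappa$ is timelike. We declare it to be future directed, and we choose the coordinates $(t,u)$ orthonormal. Every blow-up of the chart is then either the future of a point or, by Proposition~\ref{prop_blowup}(2), a half-space with lightlike boundary.

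Write $U=\{t>\Phi(u)\}$ near $z$, and consider blow-ups with a constant sequence of centers. They show that $|\nabla\Phi|=1$ wherever $\Phi$ is differentiable, so $\Phi$ is $1$-Lipschitz near $z$. Moreover, the boundary of each of them contains a future lightlike half-line starting at $0$. Hence, at every point $u$,
$$\limsup_{u'\to u}\frac{\Phi(u')-\Phi(u)}{|u'-u|}=1.$$
For $0<c<1$, the function $u'\mapsto\Phi(u')-c|u'-u|$ therefore has no local maximum. Letting $c\to1$, we obtain $\max_{|u'-u|=\varepsilon}\Phi(u')=\Phi(u)+\varepsilon$, for a fixed small $\varepsilon>0$. As $\Phi$ is $1$-Lipschitz, every point of $\partial U$ near $z$ is thus the origin of a segment of $\partial U$ of the form $[0,\varepsilon]\theta$, where $\theta$ is lightlike and $dt(\theta)=1$.

Now let $y_0$ be the vertex of the cone $U_\infty$. The vector $w_0\in\K$ is future lightlike, so we can choose $y_k\in\partial U_k$ converging to $y_0+w_0$. Take $\theta_k$ as above with $f_k(y_k)+[0,\varepsilon]\theta_k\subset\partial U$, and assume that $\theta_k\to\theta$. In the blow-up, we obtain $y_0+w_0+\R_{\geq0}\theta\subset\partial U_\infty$, so $\theta$ is collinear with $w_0$. In the original chart, we obtain $z+[0,\varepsilon]\theta\subset\partial U$. This contradicts Proposition~\ref{prop_chart}(b). \qed

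\section{The diamond}\label{sec_diamond}

Throughout this section, we assume that \emph{no boundary chart attached to a vector of $C^*M$ has a singular point}. We prove the following.

\begin{prop}\label{prop_diamond}
Under this assumption, $M$ is conformally equivalent to $\D^{p,q}$.
\end{prop}

\subsection{Forward complete conformal vector fields}
Let $\Pi\subset V$ be a totally isotropic plane. A \emph{null translation} of $\Pi$ is an endomorphism
$$N(x)=\la x,x_2\ra x_1-\la x,x_1\ra x_2,$$
where $(x_1,x_2)$ is a basis of $\Pi$. It is determined by $\Pi$ up to a nonzero factor. It is skew-symmetric, with image $\Pi$ and kernel $\Pi^\perp$, and $\exp(\tau N)x=x+\tau Nx$. We say that $N$ is \emph{forward complete} if the conformal vector field that it induces on $M$ has a flow defined for all positive times.

\begin{prop}\label{prop_complete}
Let $v_0\in C^*M$ be based above $[x_0]$. There is a forward complete null translation $N$ such that $Nx_0\neq0$ and $e(v_0)=[Nx_0]$.
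\end{prop}

\begin{proof}
Let $v\in C^*M$, and take a boundary chart attached to $v$. We call \emph{generator at $v$} any plane $\Span(o,\nu)$ with $\nu\in\mathcal N_0$. Generators exist, and they are totally isotropic by Proposition~\ref{prop_propagation}. The identification of lines of covectors with lines of vectors is conformally invariant. So, by Fact~\ref{fact_SS}(1) and the remark following Proposition~\ref{prop_chart}, generators do not depend on the chart. For the same reason, the generators at $v'\in\mathcal O$ are the planes $\Span(\iota(z),\hat\nu_z)$, where $z=e(v')$ and $\nu\in\mathcal N_z$.

For $\nu\in\mathcal N_0$, we claim that $\la\nu,w_0\ra\neq0$. Otherwise $w_0$ is a maximum of $\la\nu,\cdot\ra$ on $\W$, so $\nu$ is orthogonal to $T_{w_0}\mathcal C=w_0^\perp$, hence collinear with $w_0$. Then Proposition~\ref{prop_propagation}(2) contradicts Proposition~\ref{prop_chart}(b). Since $\iota(w_0)=o+w_0$, the claim has the following consequence.
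\begin{enumerate}
\item[$(*)$] If $v$ is based above $[x]$ and $N$ is a null translation of a generator at $v$, then $Nx\neq0$ and $e(v)=[\pm Nx]$.
\end{enumerate}

Fix a generator $\Pi$ at $v_0$, and a null translation $N$ of $\Pi$ with $e(v_0)=[Nx_0]$. Let $\mathcal R$ be the set of $v\in C^*M$ such that $\Pi$ is a generator at $v$ and $e(v)=[Nx]$, where $v$ is based above $[x]$. Let $M'\subset M$ be the set of basepoints of vectors of $\mathcal R$. The set $\mathcal R$ is closed in $C^*M$, by $(*)$, Lemma~\ref{lem_endpoint} and the closedness of the microsupport. It is also invariant under positive scaling, so $M'$ is closed.

Let us show that $M'$ is open. Let $v\in\mathcal R$ be based at $m$, and work in a chart attached to $v$, with $\Pi=\Span(o,\nu)$ and $\nu\in\mathcal N_0$. Let $m'$ be close to $m$, and write $\dev(m')=[x']$. The point $z=[Nx']$ lies on the line $\R\nu$ and is close to $0$. By Proposition~\ref{prop_propagation}(2), one has $z\in\partial U$ and $\nu\in\mathcal N_z$. Since $\la x',Nx'\ra=0$, the vector $w=\dev(m')-z$ is lightlike, and it is close to $w_0$. So the vector $v'$ at $m'$ that develops to $-w$ belongs to $\mathcal O$, up to a positive factor. Its endpoint lies in $\partial U\cap(z+\R w)$, hence equals $z$ by Proposition~\ref{prop_chart}(b). Thus $v'\in\mathcal R$.

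By connectedness, $M'=M$. Hence, for every $m\in M$ above a point $[x]$, the curve $\tau\mapsto[x+\tau Nx]$, for $\tau\geq0$, lifts to a light ray through $m$. This means that $N$ is forward complete.
\end{proof}

\subsection{Supporting lightcones}
Let $\widehat\Omega\subset V$ be the closure of the union of the half-lines in $\dev(M)$. We set
$$\mathcal A=\{a\in\widehat\Omega\mid\la a,\cdot\ra\leq0\text{ on }\widehat\Omega\},\qquad\mathcal B=\{b\in\widehat\Omega\mid\la b,\cdot\ra\geq0\text{ on }\widehat\Omega\}.$$

\begin{prop}\label{prop_corners}
The endpoints of any light ray can be written $[a+b]$ and $[a'+b']$, where $a,a'\in\mathcal A$, $b,b'\in\mathcal B$ and $\la b,b'\ra=-\la a,a'\ra=\frac12$.
\end{prop}

\begin{proof}
Let $\gamma$ be a light ray, with endpoints $[z_+]$ and $[z_-]$. We apply Proposition~\ref{prop_complete} to the two directions of $\gamma$ at the point above $[z_++z_-]$. After a positive rescaling, we obtain forward complete null translations $N_\pm$ of planes $\Pi_\pm\ni z_\pm$, with
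$$N_+z_-=z_+\quad\text{and}\quad N_-z_+=z_-.$$
One has $\la z_+,z_-\ra=0$, while $z_-\notin\Pi_+^\perp$ and $z_+\notin\Pi_-^\perp$. So the pairing between $\Pi_+$ and $\Pi_-$ is non-degenerate. Hence $V=\Pi_+\oplus\Pi_-\oplus V_0$, where $V_0=(\Pi_+\oplus\Pi_-)^\perp$, and $\omega(x,x')=\la x,N_-x'\ra$ is an area form on $\Pi_+$. For $x\in\Pi_+$, the skew-symmetry of $N_+$ gives $\omega(N_+N_-x,x)=0$. So $N_+N_-$ is a homothety of $\Pi_+$, and it is the identity because it fixes $z_+$.

For $x_1,x_2\in\Pi_+$ and $x_0\in V_0$, we write $(x_1,x_2,x_0)$ for the vector $x_1+N_-x_2+x_0$. In these coordinates, the endpoints of $\gamma$ are $[(z_+,0,0)]$ and $[(0,z_+,0)]$, and
$$N_+(x_1,x_2,x_0)=(x_2,0,0),\qquad N_-(x_1,x_2,x_0)=(0,x_1,0),$$
\begin{equation}\label{eq_form}
\la(x_1,x_2,x_0),(x_1',x_2',x_0')\ra=\omega(x_1,x_2')+\omega(x_1',x_2)+\la x_0,x_0'\ra.
\end{equation}

Let $c>0$. Composing the two flows, we get a conformal map $T_c:M\to M$ that covers
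$$\exp(cN_+)\exp(c^{-1}N_-):(x_1,x_2,x_0)\longmapsto(2x_1+cx_2,\ c^{-1}x_1+x_2,\ x_0).$$
Let $\phi=\frac{1+\sqrt5}2$. The matrix $\left(\begin{smallmatrix}2&c\\1/c&1\end{smallmatrix}\right)$ has eigenvalues $\phi^{2}$ and $\phi^{-2}$. Its right and left eigenvectors for $\phi^2$ are $(c\phi,1)$ and $(\phi,c)$. The normalized powers of the above linear map thus converge to a positive multiple of
$$(x_1,x_2,x_0)\longmapsto(c\phi x,x,0),\qquad\text{where }x=\phi x_1+cx_2.$$
Both flows send $\gamma$ into itself, so $T_c$ fixes the point $m_c\in\gamma$ above $[(c\phi z_+,z_+,0)]$. By Lemma~\ref{lem_normal}, the iterates of $T_c$ subconverge to a map $\psi:M\to M$ that covers this limit. The set $\psi(M)$ is connected, contains $m_c$, and develops into the photon of the plane $\{(c\phi x,x,0)\mid x\in\Pi_+\}$. So it lies in a single light ray. The arc of this ray is $\{[(c\phi x,x,0)]\mid x\in J_c\}$, where $J_c\subset\Pi_+$ is an open sector of angle less than $\pi$ containing $z_+$. We have shown that
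\begin{equation}\label{eq_sector}
\phi x_1+cx_2\in J_c\qquad\text{for all }[(x_1,x_2,x_0)]\in\dev(M).
\end{equation}

Applying \eqref{eq_sector} to $(c'\phi x,x,0)$ with $x\in J_{c'}$, we get $J_{c'}\subset J_c$. Hence $J=J_c$ does not depend on $c$. We now let $c$ tend to $0$ and to $+\infty$. From the arcs above, we see that $\widehat\Omega$ contains $(x,0,0)$ and $(0,x,0)$ for all $x\in\overline J$. From \eqref{eq_sector}, we see that $x_1,x_2\in\overline J$ for all $(x_1,x_2,x_0)\in\widehat\Omega$.

Let $j_1,j_2$ span the two sides of $J$, with $j_1+j_2=z_+$ and $\omega(j_1,j_2)>0$. Then $\omega(j_1,\cdot)\geq0$ and $\omega(\cdot,j_2)\geq0$ on $\overline J$. Set
$$a=(j_2,0,0),\qquad a'=(0,j_1,0),\qquad b=(j_1,0,0),\qquad b'=(0,j_2,0).$$
By \eqref{eq_form}, one has $a,a'\in\mathcal A$ and $b,b'\in\mathcal B$, with $\la b,b'\ra=-\la a,a'\ra=\omega(j_1,j_2)$. Moreover $a+b=z_+$ and $a'+b'=z_-$. It remains to multiply the four vectors by a common positive factor.
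\end{proof}

\subsection{Proof of Proposition~\ref{prop_diamond}}
For $a\in\mathcal A$ and $b\in\mathcal B$, the product $\la a,b\ra$ is both nonpositive and nonnegative. So the subspaces $V_{\mathcal A}=\Span(\mathcal A)$ and $V_{\mathcal B}=\Span(\mathcal B)$ are orthogonal. By Proposition~\ref{prop_corners}, their sum contains the half-lines of the open set $\dev(M)$, so it is $V$. Hence $V=V_{\mathcal A}\oplus V_{\mathcal B}$, and both summands are non-degenerate. Let
$$Q_{\mathcal A}=\{x\in V_{\mathcal A}\mid\la x,x\ra=-1\},\qquad Q_{\mathcal B}=\{x\in V_{\mathcal B}\mid\la x,x\ra=1\}.$$
The map $(x,x')\mapsto[x+x']$ identifies $Q_{\mathcal A}\times Q_{\mathcal B}$ conformally with an open subset of $X$. By Proposition~\ref{prop_corners}, every light ray develops onto a curve
$$\tau\longmapsto(e^\tau a+e^{-\tau}a',\ e^\tau b+e^{-\tau}b')\in Q_{\mathcal A}\times Q_{\mathcal B}.$$
Thus $\dev(M)\subset Q_{\mathcal A}\times Q_{\mathcal B}$, and every nonzero lightlike vector at a point of $\dev(M)$ has a spacelike first component and a timelike second component. In particular, neither factor has a nonzero lightlike tangent vector. So $Q_{\mathcal A}$ is positive definite and $Q_{\mathcal B}$ is negative definite. Their components are copies of $\Hyp^q$ and of $(\Hyp^p,-g_{\Hyp^p})$ respectively, and $\dev$ takes its values in a copy of $\D^{p,q}$.

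The group $\rho(G)$ preserves $\widehat\Omega$, hence $V_{\mathcal A}$ and $V_{\mathcal B}$. So the Riemannian metric $\dev^*(g_{\Hyp^p}+g_{\Hyp^q})$ is $G$-invariant. Since $G$ acts cocompactly, this metric is complete. Therefore $\dev:M\to\D^{p,q}$ is a covering map, hence a diffeomorphism. \qed

\section{Proofs of the main results}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The universal cover $\widetilde M$ is Markowitz hyperbolic by Fact~\ref{fact_mark}. It is quasi-homogeneous, since the group of all lifts of elements of $\Conf(M)$ acts cocompactly. The result follows from Proposition~\ref{prop_singular} if some attached boundary chart has a singular point, and from Proposition~\ref{prop_diamond} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Let $\Omega$ be such a domain. By Theorem~\ref{thmA}, there is a conformal covering $\Omega'\to\Omega$, where $\Omega'\subset\Ein^{p,q}$ is the diamond or an HB-domain. By Liouville's theorem, this covering is the restriction of an element of $\mathrm{PO}(p+1,q+1)$.
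\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The diamond is totally conformally lightlike incomplete, hence so are its quotients. Conversely, let $M$ be closed, conformally flat and totally conformally lightlike incomplete. By Fact~\ref{fact_mark}(3), Theorem~\ref{thmA} applies. It remains to exclude the case $\widetilde M=\Omega_\ell$ with $\ell\geq1$. For this we recall the volume argument of \cite[Cor.~F]{Cha}.

In suitable orthonormal coordinates, the closure of $\Omega_\ell$ in $X$ lies in $\{\la x,\xi\ra\leq0,\ \la x,\partial_t\ra\leq0\}$. The only antipodal points of this set are $[\xi]$ and $[-\xi]$. Both belong to the closure of $\Omega_\ell$, since $\Omega_\ell$ contains spacelike and timelike half-lines. So $\Conf(\Omega_\ell)$ consists of similarities, and they preserve $F_\ell$ by Lemma~\ref{lem_affine}. Let $y^\perp$ be the orthogonal projection of $y$ to $F_\ell^\perp$. The vector field $y\mapsto y^\perp$ and the density $|\la y^\perp,y^\perp\ra|^{-n/2}|dy|$ are $\Conf(\Omega_\ell)$-invariant, so they descend to $M$. The divergence of this vector field is the constant $(n-\ell)-n=-\ell$. As $M$ is closed, we get $\ell=0$, a contradiction.
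\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
We check that $M$ is totally conformally lightlike incomplete; criteria of this kind go back to \cite{Mar}. Let $\gamma$ be a non-constant maximal lightlike geodesic of $g$. Its projective parameters are the functions whose Schwarzian derivative is $\frac{2}{n-2}\Ric_g(\gamma',\gamma')$, see \cite[Sect.~3]{Cha}. Equivalently, they are the quotients of two independent solutions of
$$f''=kf,\qquad\text{where }k=-\tfrac1{n-2}\Ric_g(\gamma',\gamma')>0.$$
Let $f_\pm$ be the solutions with $f_\pm(0)=1$ and $f_\pm'(0)=\pm\varepsilon$. For small $\varepsilon>0$, each of them has a critical point near $0$ at which it is positive. A solution is convex as long as it is positive, so $f_+$ and $f_-$ are positive on the whole domain of $\gamma$. The projective parameter $f_+/f_-$ is thus defined along all of $\gamma$, with values in $(0,+\infty)$. Hence no part of $\gamma$ is projectively parametrized by $\R$, and Theorem~\ref{thmC} applies.
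\end{proof}

\begin{thebibliography}{Cha26}

\bibitem[Ben60]{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

\bibitem[Cha25]{Cha} A. Chalumeau, \emph{On Markowitz's pseudodistance for conformal manifolds}, arXiv:2509.15745.

\bibitem[Cha26]{Cha2} A. Chalumeau, \emph{Gromov hyperbolic domains in Minkowski space}, arXiv:2602.02194.

\bibitem[CG24]{CG} A. Chalumeau and B. Galiay, \emph{Proper almost-homogeneous domains of the Einstein universe}, arXiv:2407.18577.

\bibitem[Fra89]{Fra} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem[Fri80]{Fri} D. Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem[Gal26]{Gal} B. Galiay, \emph{Metric properties of domains in real-type Nagano spaces}, arXiv:2605.29320.

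\bibitem[GV24]{GV} S. Guillermou and C. Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2203.12977.

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Kob77]{Kob} S. Kobayashi, \emph{Intrinsic distances associated with flat affine or projective structures}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 129--135.

\bibitem[Mar81]{Mar} M. J. Markowitz, \emph{An intrinsic conformal Lorentz pseudodistance}, Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981), 359--371.

\bibitem[Vic13]{Vic} N. Vichery, \emph{Homological differential calculus}, preprint, 2013.

\bibitem[Zim18]{Zim} A. Zimmer, \emph{Proper quasi-homogeneous domains in flag manifolds and geometric structures}, Ann. Inst. Fourier \textbf{68} (2018), 2635--2662.

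\end{thebibliography}

\end{document}
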